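\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[a4paper,left=2.25cm,right=2.25cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}
\newcommand\defn[1]{{\bf #1}}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\FPL{\mathrm{FPL}}
\newcommand\wt{\mathrm{wt}}
\newcommand\nn{\mathfrak n}
\newcommand\cF{\mathcal F}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\uu{\mathbf u}
\newcommand\vv{\mathbf v}
\newcommand\br[1]{\langle #1\rangle}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\title[Orbital varieties and labelled Dyck words]
{Orbital varieties, labelled Dyck words,\\ and the geometric Razumov--Stroganov conjecture}
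\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, for every link pattern, the conjecture of Di Francesco and of Knutson and Zinn-Justin that the polynomial solution of the level $1$ quantum Knizhnik--Zamolodchikov equation is a sum of products of linear forms, with one product for each Fully Packed Loop configuration. The products are given by an explicit rule on labelled Dyck words. The formula comes from a Cohen--Macaulay module on each orbital variety of square-zero matrices. This module degenerates to a direct sum of cyclic modules, one for each product, supported on complete intersections of linear and quadratic monomials.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Razumov--Stroganov correspondence, conjectured in \cite{RS} and proved in \cite{CS}, identifies the ground state entries of the $O(1)$ loop model with numbers of Fully Packed Loop configurations (FPLs). These entries are specializations of polynomials $\Psi_\pi$ solving the level $1$ quantum Knizhnik--Zamolodchikov ($q$KZ) equation. In another limit the same polynomials become multidegrees of orbital varieties \cite{DZ-Joseph}. Di Francesco \cite[\S4--5]{DF} observed, in sizes up to $12$, that each $\Psi_\pi$ is a sum of products of linear forms of only two kinds. He suggested that the orbital varieties should break up accordingly into complete intersections of hyperplanes and quadrics.

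Knutson and Zinn-Justin \cite{KZ} stated the sum-of-products form as a conjecture, and proposed its derivation from a sheaf as the geometric explanation of the correspondence. They carried this out when $\pi$ consists of three families of nested arcs. In that case the relevant Schubert variety is smooth, and the summands are plane partitions.

In this paper we prove the conjecture for all link patterns, and we prove it by degenerating a module on the orbital variety.

When an orbital variety is cut repeatedly by coordinate hyperplanes, it falls into components that can be glued together in complicated ways. We find an order of cutting in which the only gluing ever met is a node $M_{ij}M_{jk}=0$. A module on such a node has three pieces: one on each branch, and one spread over both. These account for the two kinds of linear forms. The order is governed by a Dyck word with labels $0$ and $1$. It applies to certain unions of orbital varieties, and we recover the individual ones because the components of such a union never meet in codimension one.

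\subsection{Link patterns and the $q$KZ polynomials}
Fix $N=2n$. A \defn{link pattern} is a noncrossing perfect matching of $\{1,\ldots,N\}$, and $LP(N)$ is the set of these. The left end of an arc is an \defn{opening} and the right end is a \defn{closing}. Let $|\pi|$ be the number of pairs consisting of a closing of $\pi$ and an opening to its right. Put $\tau=t^{1/2}+t^{-1/2}$. Let $\zeta^\pi$ be the point with $z_i=t^{-1/2}$ at the openings of $\pi$ and $z_i=t^{1/2}$ at the closings.

A polynomial in $z_1,\ldots,z_N$ satisfies the \defn{wheel condition} if it vanishes whenever $z_j=tz_i$ and $z_k=t^2z_i$ for some $i<j<k$. We use the following description of the $q$KZ solution, in the normalization of \cite[Theorem 1]{KZ}.

\begin{thm}[\cite{Kas,Pas,DZ-TSSCPP}]\label{thm:wheel}
Over $\CC(t^{1/2})$, the polynomials of degree at most $n(n-1)$ satisfying the wheel condition have a basis $(\Psi_\pi)_{\pi\in LP(N)}$ characterized by
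\[
\Psi_\pi(\zeta^\pi)=\tau^{|\pi|},\qquad \Psi_\pi(\zeta^{\pi'})=0\quad\text{for }\pi'\ne\pi .
\]
\end{thm}

\subsection{Fully Packed Loops and the conjecture}
An \defn{FPL} is a set of edges of the $n\times n$ grid that meets every vertex twice and contains every second external edge. Its paths join the $N$ occupied external edges according to a link pattern. Write $\FPL_\pi$ for the set of FPLs with link pattern $\pi$. The Razumov--Stroganov correspondence takes the following form \cite[Theorem 2]{KZ}.

\begin{thm}[\cite{CS,DZ-sum}]\label{thm:RS}
At $z_1=\cdots=z_N=1$ and $\tau=1$, one has $\Psi_\pi=|\FPL_\pi|$.
\end{thm}

The two kinds of linear forms are
\[
a_{ij}=\frac{t^{-1/2}z_j-t^{1/2}z_i}{t^{-1/2}-t^{1/2}},\qquad
b_{ij}=\frac{t^{-1}z_j-t\,z_i}{t^{-1/2}-t^{1/2}} .
\]
At $z_i=z_j=1$ they equal $1$ and $\tau$ respectively.

\begin{conj}[{\cite[Conjecture 3]{KZ}, after \cite{DF}}]
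For every $\pi\in LP(N)$ one can write $\Psi_\pi=\sum_{f\in\FPL_\pi}P_f$, where each $P_f$ is a product of $n(n-1)$ factors of the form $a_{ij}$ or $b_{ij}$.
\end{conj}

\subsection{Labelled Dyck words}\label{ssec:states}
Let $w$ be a Dyck word of length $N$ in the letters $U$ and $D$. Write $U_l$ and $D_l$ for the $l$th letter of each kind, and $\iota(U_l),\iota(D_l)\in\{1,\ldots,N\}$ for their places in $w$. Given $\delta\in\{0,1\}^n$, both $U_l$ and $D_l$ receive the \defn{label} $\delta_l$. A \defn{state} is a triple $s=(w,\delta,r)$, with $0\le r\le n$, such that
\begin{itemize}
\item[(S1)] $w$ begins with $U_1\cdots U_r$, and $\delta_1=\cdots=\delta_r=1$;
\item[(S2)] no $U$ labelled $1$ is immediately followed by a $D$ labelled $0$.
\end{itemize}
To a state we attach the integers
\[
p_l=\begin{cases} l& l\le r\\ \iota(U_l)+\delta_l& l>r,\end{cases}
\qquad\qquad q_l=\iota(D_l)+\delta_l .
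\]
The \defn{initial} states are $((UD)^n,\delta,0)$, with $\delta$ arbitrary. The \defn{final} state is the unique one with $r=n$.

There are two kinds of moves. Each move \defn{marks} one or two pairs of integers, and one of the marked pairs is its \defn{pivot}.
\begin{itemize}
\item \defn{Pinning} is possible when $w$ begins with $U_1\cdots U_{r+1}$ and $\delta_{r+1}=0$. It marks the pair $(r+1,q_{r+1})$, which is its pivot. It then sets $\delta_{r+1}=1$ and increases $r$ by one.
\item \defn{Crossing} is possible when $w$ has adjacent letters $D_lU_m$ with $(\delta_l,\delta_m)=(1,0)$. In this situation $q_l=p_m$, and we put $(i,j,k)=(p_l,q_l,q_m)$. The move marks $(i,j)$ and $(j,k)$, replaces $D_lU_m$ by $U_mD_l$, and has one of the following outcomes.
\end{itemize}
\[
\begin{array}{c|c|c|c}
\text{new }\delta_l\delta_m&\text{factor}&\text{pivot}&\text{allowed}\\\hline
11&a_{ij}&(j,k)&\text{always}\\
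10&b_{ik}&(i,j)&\text{always}\\
00&a_{jk}&(i,j)&\text{if }l>r
\end{array}
\]
We agree to pin whenever possible, and otherwise to cross at the leftmost possible place. (Any other fixed rule would do.) A \defn{history} is a sequence of such moves leading from an initial state to the final state. Its \defn{weight} is
\[
\wt(H)=\prod_{\text{crossings of }H}(\text{factor})\ \prod_{\substack{1\le i<j\le N,\ j-i\le n\\ (i,j)\text{ not marked in }H}}a_{ij}.
\]

A history also has a link pattern. For a partial matching $\sigma$, possibly with crossings, let $e_{ij}\sigma$ be obtained as follows: remove the arcs ending at $i$ or $j$, join $i$ to $j$, and, if $i$ and $j$ both had other partners, join those partners to each other. Let $\sigma_\infty$ have the arcs $(l,l+n+1)$ for $1\le l<n$. If the successive pivots of $H$ are $c_1,c_2,\ldots,c_h$, put
\[
\pi(H)=e_{c_1}e_{c_2}\cdots e_{c_h}\sigma_\infty .
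\]

\begin{thm}\label{thm:formula}
For every history $H$, the matching $\pi(H)$ is a link pattern. The weight $\wt(H)$ is a product of $n(n-1)$ factors $a_{ij}$ or $b_{ij}$ with $i<j$, in which every index occurs $n-1$ times. For every $\pi\in LP(N)$,
\[
\Psi_\pi=\sum_{H:\ \pi(H)=\pi}\wt(H).
\]
This sum has $|\FPL_\pi|$ terms. In particular, the conjecture is true.
\end{thm}

Here is a history for $n=3$. Each row shows a state and the move made from it.
\[
\begin{array}{ccc|l|c|c}
w&\delta&r&\text{move}&\text{factor}&\text{pivot}\\\hline
UDUDUD&000&0&\text{pin}&&(1,2)\\
UDUDUD&100&1&\text{cross at }(1,3,4)\text{, outcome }11&a_{13}&(3,4)\\
UUDDUD&110&1&\text{cross at }(3,5,6)\text{, outcome }00&a_{56}&(3,5)\\
UUDUDD&100&1&\text{pin}&&(2,5)\\
UUDUDD&110&2&\text{cross at }(1,4,6)\text{, outcome }10&b_{16}&(1,4)\\
UUUDDD&110&2&\text{pin}&&(3,6)
\end{array}
\]
The unmarked pairs with $j-i\le3$ are $(2,3)$, $(2,4)$, $(4,5)$, and the link pattern is $(12)(34)(56)$. There is one other history with this link pattern, and Theorem~\ref{thm:formula} reads
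\[
\Psi_{(12)(34)(56)}=a_{13}\,a_{56}\,b_{16}\,a_{23}\,a_{24}\,a_{45}+b_{14}\,b_{26}\,b_{16}\,a_{23}\,a_{35}\,a_{45}.
\]

Setting all $z_i=1$ gives the positivity in $\tau$ observed in \cite{DF,KP} and recorded as a conjecture in \cite[\S6.1]{ZJ}.

\begin{cor}
One has $\Psi_\pi(1,\ldots,1)=\sum_{\pi(H)=\pi}\tau^{b(H)}$, where $b(H)$ is the number of crossings of $H$ with outcome $10$.
\end{cor}

\subsection{The geometric statement}
Let $\nn$ be the space of strictly upper triangular $N\times N$ matrices $M$, and let $S=\CC[M_{ij}:i<j]$ be its coordinate ring. The torus $T=(\CC^\times)^N\times\CC^\times$ acts on $\nn$, and $M_{ij}$ has weight $tz_i/z_j$. The group $B$ of invertible upper triangular matrices acts by conjugation. For a partial matching $\sigma$, let $\sigma_<$ be the matrix with a $1$ in position $(i,j)$ for each arc $i<j$ and zeros elsewhere, and let $O_\sigma=B\cdot\sigma_<$. For $\pi\in LP(N)$, the closure $X_\pi=\overline{O_\pi}$ is an \defn{orbital variety}.

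All our modules are finitely generated $T$-graded $S$-modules. We allow the grading to be shifted by the square root of a monomial. We say that $\cN$ \defn{degenerates} to $\cN'$ if $\cN'$ is reached from $\cN$ by finitely many passages to an associated graded module, applied to the whole module or to a direct summand. The filtrations used are finite filtrations by graded submodules, and filtrations by powers of an ideal generated by variables. Each step is a flat $T$-equivariant family, by the Rees construction, and preserves the Hilbert series.

For a history $H$, let $I_H\subset S$ be the ideal with one generator for each factor of $\wt(H)$. The generator is $M_{ij}$ for a factor $a_{ij}$, and $M_{ij}M_{jk}$ for the factor $b_{ik}$ of a crossing at $(i,j,k)$. We will see that these generators involve disjoint sets of variables, so that $I_H$ is a complete intersection.

\begin{thm}\label{thm:geom}
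For every $\pi\in LP(N)$ there is a Cohen--Macaulay module $\cM_\pi$ with support $X_\pi$ such that
\begin{enumerate}
\item the $K$-polynomial of $\cM_\pi$ is a monomial times $(1-t)^{n(n-1)}\Psi_\pi$;
\item $\cM_\pi$ degenerates to $\bigoplus_{\pi(H)=\pi}S/I_H$, with a shift of grading on each summand.
\end{enumerate}
\end{thm}

This is the analogue, for arbitrary link patterns, of the direct sum over plane partitions in \cite[\S6]{KZ}.

Three comments on scope are in order. We use Theorem~\ref{thm:RS} to know that histories and FPLs are equinumerous, and we do not construct a bijection between them. Our degeneration is a chain of flat families, rather than the passage to initial forms for a single term order. Finally, we construct $\cM_\pi$ directly and do not compare it with the sheaves of \cite[\S3.3]{KZ}, so Conjectures 1 and 2 of that paper are neither used nor addressed.

The construction draws on earlier work. The schemes attached to initial states are geometric versions, built on the flags of Kempf and Laksov \cite{KL}, of the contour integrals of Di Francesco and Zinn-Justin \cite{DZ-TSSCPP}; \S\ref{ssec:norm} is their residue recursion in this language. Cutting $B$-orbit closures by hyperplanes is the method of \cite{Hot,KZ-Brauer}. That the right sheaves are square roots of canonical sheaves was proposed in \cite{ZJ}.

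\subsection{Plan of the paper}
In \S\ref{sec:comb} we establish the combinatorial properties of states. In \S\ref{sec:geom} we attach to each state a local complete intersection and a line bundle on it. In \S\ref{sec:degen} we show that each move degenerates the module of sections. In \S\ref{sec:split} we split the modules of the initial states along the orbital varieties. In \S\ref{sec:concl} we prove Theorems \ref{thm:formula} and \ref{thm:geom}.

\section{Combinatorics of states}\label{sec:comb}

\subsection{Basic properties}
Set $p_0=0$ and $q_{n+1}=N+2$. Call an index $l$ a \defn{corner} of a state if $p_{l-1}<p_l$, $q_l<q_{l+1}$ and $q_l\le N$.

\begin{lem}\label{lem:basic}
Let $s$ be a state.
\begin{enumerate}
\item The sequences $p$ and $q$ are weakly increasing, and $l\le p_l<q_l\le N+1$. One has $q_l\le p_m$ if and only if $D_l$ precedes $U_m$.
\item Each move produces a state. A pinning raises $q_{r+1}$ by one. In a crossing, outcome $11$ raises $q_l$ and $q_m$ by one; outcome $10$ raises $q_l$ and lowers $p_m$ by one; outcome $00$ lowers $p_l$ and $p_m$ by one. No other entry of $p$ or $q$ changes.
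\item The index $r+1$ of a pinning, and the indices $l,m$ of a crossing, are corners of $s$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each $p_l$ or $q_l$ exceeds the place of its letter by $0$ or $1$. This gives the first sentence, and shows that $q_l\le p_m$ when $D_l$ precedes $U_m$. If $U_m$ precedes $D_l$, then
\[
p_m\le\iota(U_m)+\delta_m\le\iota(D_l)\le q_l,
\]
and equality throughout is forbidden by (S2).

(2) The effect on $p$ and $q$ follows from their definition, and (S1) is clearly preserved. We check (S2). After a crossing, the adjacent letters $U_mD_l$ have labels $11$, $01$ or $00$, all of which are permitted. Elsewhere in the word, either $D_m$ acquires the label $1$, or $U_l$ acquires the label $0$, or nothing changes. None of this can violate (S2). After a pinning, the only $D$ that can immediately follow $U_{r+1}$ is $D_1$, and it has the label $1$.

(3) For a pinning, $p_r=r<p_{r+1}$ and $q_{r+1}=\iota(D_{r+1})<\iota(D_{r+2})$. For a crossing, $p_{l-1}<p_l$ because $\delta_l=1$, and $q_m<q_{m+1}$ and $q_m\le N$ because $\delta_m=0$. Also $p_{m-1}<p_m$ and $q_l<q_{l+1}$, because $U_{m-1}$ comes before the two letters $D_lU_m$ and $D_{l+1}$ comes after them.
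\end{proof}

We put
\begin{gather*}
G(s)=\{(l,m):q_l\le p_m\},\qquad \kappa(j)=\#\{l:q_l\le j\},\\
d(s)=\sum_{l}(p_l-l)+\sum_l(N+1-q_l)-|G(s)| .
\end{gather*}
A crossing removes $(l,m)$ from $G(s)$, and a pinning increases $r$, so every sequence of moves is finite. Each move lowers $d$ by one. In an initial state, $p_l=2l-1+\delta_l$ and $q_l=p_l+1$, the set $G$ consists of all pairs $l<m$, and $d=n^2$.

\subsection{Stuck states}
A state is \defn{stuck} if it is not final and admits no move. The next lemma is where it matters that there are only two labels.

\begin{lem}\label{lem:stuck}
In a stuck state, either $\delta_n=1$, or there is an $l>r$ with
\[
(\delta_l,\delta_{l+1})=(1,0),\qquad p_l=p_{l+1},\qquad q_l=q_{l+1}.
\]
\end{lem}

\begin{proof}
Suppose $\delta_n=0$, and call $l$ a descent if $(\delta_l,\delta_{l+1})=(1,0)$. We have $\delta_1=1$, either by (S1) or because pinning is impossible. So descents exist. Since crossing is impossible and (S2) holds, two adjacent letters labelled $1,0$ in this order must be $U_lU_{l+1}$ or $D_lD_{l+1}$ for a descent $l$.

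Let $l$ be the smallest descent. The subword from $U_l$ to $U_{l+1}$ contains two adjacent letters labelled $1,0$. If they were $D_{l'}D_{l'+1}$, the Dyck condition would give $l'<l$. So $U_l$ and $U_{l+1}$ are adjacent.

Now let $l$ be the largest descent for which $U_l$ and $U_{l+1}$ are adjacent. The subword from $D_l$ to $D_{l+1}$ contains two adjacent letters labelled $1,0$. If they were $U_{l'}U_{l'+1}$, the Dyck condition would give $l'>l$. So $D_l$ and $D_{l+1}$ are adjacent as well.

By (S1) we have $l\ge r$, and $l=r$ would allow a pinning. Hence $l>r$, and the two equalities follow.
\end{proof}

\subsection{The weight of a history}
Let $A(s)$ be the set of pairs $(i,j)$, with $1\le i,j\le N$, such that $i\le p_l$ and $j\ge q_l$ for some $l$. In the final state it is $\{(i,j):j-i>n\}$.

\begin{lem}\label{lem:weight}
A pair marked by a move $s\to s'$ lies in $A(s)\setminus A(s')$. In a history $H$, each pair is marked at most once, and every marked pair has $j-i\le n$. Every index occurs exactly $n-1$ times in $\wt(H)$, which therefore has $n(n-1)$ factors.
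\end{lem}

\begin{proof}
The set $A(s)$ shrinks under moves. A marked pair is $(p_l,q_l)$ for a corner $l$, and it leaves $A(s)$ as soon as $p_l$ is lowered or $q_l$ is raised. This proves the first two assertions.

Fix $x\in\{1,\ldots,N\}$. Let $\nu(s)=\#\{l:p_l\ge x\}+\#\{l:q_l\le x\}$, diminished by $1$ if $x\le r$. In an initial state $\nu=n$. In the final state $\nu$ is the number of pairs with $j-i>n$ that contain $x$. By Lemma~\ref{lem:basic}(2), each move lowers $\nu$ by the number of its marked pairs that contain $x$, less the number of occurrences of $x$ in its factor. There are $N-1$ pairs containing $x$ in all. So $x$ occurs $N-1-n=n-1$ times in $\wt(H)$.
\end{proof}

\section{Geometry of the states}\label{sec:geom}

\subsection{Square-zero matrices}
We quote three results of Melnikov \cite[\S\S1.3--1.6 and \S3]{Mel}.
\begin{itemize}
\item[(M1)] The $B$-orbits in $\{M\in\nn:M^2=0\}$ are the $O_\sigma$, for $\sigma$ a partial matching.
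\item[(M2)] Suppose $\sigma$ has $e$ arcs, $c$ crossings, and $f$ pairs consisting of an arc and an unpaired vertex beneath it. Then $\dim O_\sigma=e(N-e)-c-f$.
\item[(M3)] If $O_{\sigma'}$ has codimension one in $\overline{O_\sigma}$, then $\sigma'$ is obtained from $\sigma$ by deleting an arc or by conjugating with a transposition.
\end{itemize}
In particular $\{M^2=0\}$ has dimension $n^2$, and its components of that dimension are the $X_\pi$. On $O_\sigma$, the diagonal block of $M$ indexed by an interval has rank equal to the number of arcs of $\sigma$ inside that interval. We use (M3) only to identify the explicit rule $\pi(H)$.

For a monomial $\alpha$, write $\br\alpha=\alpha^{-1/2}-\alpha^{1/2}$. For a module $\cN$ with Hilbert series $h(\cN)$, put
\[
K(\cN)=h(\cN)\prod_{i<j}\br{tz_i/z_j},\qquad
\Theta(\cN)=\frac{(z_1\cdots z_N)^{(n-1)/2}}{\br t^{n(n-1)}}\,K(\cN).
\]
Thus $K(\cN)$ is a monomial times the usual $K$-polynomial. Note that
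\begin{equation}\label{eq:ab}
a_{ij}=(z_iz_j)^{1/2}\,\frac{\br{tz_i/z_j}}{\br t},\qquad
b_{ij}=(z_iz_j)^{1/2}\,\frac{\br{t^2z_i/z_j}}{\br t}.
\end{equation}

\begin{lem}\label{lem:fixed}
If an element of $T$ fixes a point of $\nn$ outside the support of $\cN$, then $K(\cN)$ vanishes at that element.
\end{lem}

\begin{proof}
The fiber at that point of a finite graded free resolution of $\cN$ is an exact complex on which the element acts. The alternating sum of its traces is the value of the $K$-polynomial.
\end{proof}

\subsection{Complete intersections}
Let $e_1,\ldots,e_N$ be the standard basis of $\CC^N$, and let $F_j$ be the span of $e_1,\ldots,e_j$. For a state $s$, define
\begin{align*}
Fl_s&=\{0=V_0\subset V_1\subset\cdots\subset V_n:\ \dim V_l=l,\ V_l\subseteq F_{p_l}\},\\
E_s&=\{(V_\bullet,M):\ V_\bullet\in Fl_s,\ Me_j\in V_{\kappa(j)}\text{ for all }j\},\\
Z_s&=\{(V_\bullet,M)\in E_s:\ M|_{V_n}=0\},
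\end{align*}
with the scheme structures given by these conditions. The space $Fl_s$ is a tower of projective bundles, and $E_s$ is a vector bundle over it. So $E_s$ is smooth of dimension $d(s)+|G(s)|$.

The groups $B$ and $T$ act on all three spaces. The map $Z_s\to\nn$ is projective. Its image consists of square-zero matrices whose nonzero entries lie in positions belonging to $A(s)$.

On $E_s$ we have $M(V_m)\subseteq V_{\kappa(p_m)}$. So $Z_s$ is the zero scheme of a section of the vector bundle
\[
\mathcal G=\{g\in\mathrm{End}(V_n):g(V_m)\subseteq V_{\kappa(p_m)}\text{ for all }m\}.
\]
Put $L_l=(V_l/V_{l-1})^*$. Then $\mathcal G$ is filtered by the line bundles $L_l^*\otimes L_m$ with $(l,m)\in G(s)$. In a local basis $v_1,\ldots,v_n$ adapted to the flag, the equation indexed by $(l,m)$ is the $v_l$-coordinate of $Mv_m$.

\begin{prop}\label{prop:ci}
The section is regular. Hence $Z_s$ is a local complete intersection of pure dimension $d(s)$.
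\end{prop}

\begin{proof}
We must show that $\dim Z_s\le d(s)$. The Schubert cells of $Fl_s$ are indexed by injections $\phi:\{1,\ldots,n\}\to\{1,\ldots,N\}$ with $\phi(m)\le p_m$. The cell of $\phi$ has codimension
\[
\sum_m\bigl(p_m-\phi(m)-\lambda_m\bigr),\qquad\text{where }\lambda_m=\#\{l<m:\phi(m)<\phi(l)\le p_m\}.
\]
Over this cell, a matrix that kills $V_n$ is determined by its columns outside the image of $\phi$. So the fibers of $Z_s$ have dimension at most $\sum_j\kappa(j)-\sum_m\kappa(\phi(m))$. Since $\sum_j\kappa(j)=\sum_l(N+1-q_l)$ and $|G(s)|=\sum_m\kappa(p_m)$, it suffices to prove that
\begin{equation}\label{eq:count}
\bigl(\kappa(p_m)-\kappa(\phi(m))\bigr)+\lambda_m\le p_m-\phi(m)\qquad\text{for each }m.
\end{equation}
The first term on the left counts the letters $D_l$ with $\phi(m)<q_l\le p_m$. The second is at most the number of letters $U_l$ with $l<m$ and $p_l>\phi(m)$. All of these letters precede $U_m$, by Lemma~\ref{lem:basic}(1), so their places are less than $p_m$. Their places are also at least $\phi(m)$. There are only $p_m-\phi(m)$ such places, which proves \eqref{eq:count}.
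\end{proof}

A corner $l$ provides two sections on $E_s$. Let $x_l$ be the section of $L_l$ given by the $p_l$th coordinate of $\CC^N$. Let $f_l$ be the section of $L_l^*$ given by the image of $Me_{q_l}$ in $V_l/V_{l-1}$. Then
\begin{equation}\label{eq:factor}
M_{p_lq_l}=x_lf_l .
\end{equation}
Imposing $x_l=0$ amounts to lowering $p_l$ by one in the definition of $Z_s$, and imposing $f_l=0$ amounts to raising $q_l$ by one. If $p_l=l$, then $V_l=F_l$ and $x_l$ vanishes nowhere.

\subsection{The line bundles}
Give the $j$th coordinate of $\CC^N$ the weight $z_j$, and write $y_l$ for the equivariant class of $L_l$. If $p_l=l$ then $y_l=z_l$. For a corner $l$, the ideal generated by $x_l$ is a quotient of the line bundle of class $z_{p_l}/y_l$, and the ideal generated by $f_l$ is a quotient of the line bundle of class $ty_l/z_{q_l}$. Consider the monomial
\[
\Omega_s=\prod_{l=1}^n\Bigl(\prod_{j\le p_l}\frac{z_j}{y_l}\prod_{j\ge q_l}\frac{ty_l}{z_j}\Bigr)\ \prod_{l<m}\frac{y_m}{y_l}\ \prod_{(l,m)\in G(s)}\frac{y_m}{ty_l},
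\]
in which we substitute $y_l=z_l$ for $l\le r$. By adjunction, it is the class of the canonical bundle of $Z_s$.

Let $l>r$. Let $g^-$ and $g^+$ be the numbers of pairs in $G(s)$ whose second, respectively first, entry is $l$. By Lemma~\ref{lem:basic}(1), $p_l=l+g^-+\delta_l$ and $q_l=l+n-g^++\delta_l$. So the exponent of $y_l$ in $\Omega_s$ is
\[
-p_l+(N+1-q_l)+(2l-1-n)+g^--g^+=-2\delta_l .
\]
We may therefore define
\[
\cL_s=\bigotimes_{l>r}L_l^{-\delta_l}\Big|_{Z_s},\qquad \cM_s=H^0(Z_s,\cL_s),
\]
with the grading shifted so that $\cL_s$ has class $\Omega_s^{1/2}$. All cohomology groups of equivariant coherent sheaves on $Z_s$ are finitely generated graded $S$-modules.

\begin{prop}\label{prop:stuck}
If $s$ is stuck, then all cohomology groups of $\cL_s$ vanish.
\end{prop}

\begin{proof}
We go through the two cases of Lemma~\ref{lem:stuck}.

Suppose first that $p_l=p_{l+1}$, $q_l=q_{l+1}$ and $(\delta_l,\delta_{l+1})=(1,0)$, with $l>r$. Then $\kappa$ never takes the value $l$, and $V_l\subseteq F_{p_l}$ follows from $V_{l+1}\subseteq F_{p_{l+1}}$. So forgetting $V_l$ makes $Z_s$ a $\PP^1$-bundle. The line bundle $\cL_s$ has degree $-1$ on its fibers.

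Suppose next that $\delta_n=1$. Recall that $r<n$. Now $q_n=N+1$, so $\kappa$ never takes the value $n$, and forgetting $V_n$ makes $E_s$ a $\PP^{p_n-n}$-bundle. The number of pairs $(l,n)\in G(s)$ is $\iota(U_n)-n=p_n-n-1$. Resolve $\cL_s$ on $E_s$ by the Koszul complex of Proposition~\ref{prop:ci}. Its terms are filtered by line bundles whose degrees on the fibers lie between $-(p_n-n)$ and $-1$. These have no cohomology.
\end{proof}

\section{The degeneration}\label{sec:degen}

\subsection{Modules on a node}
Let $u,v$ be two of the variables $M_{ij}$. Call a module $\cN$ \defn{nodal} if $uv\cN=0$ and $\ker u\cap\ker v=0$, the kernels being taken in $\cN$. In that case put
\[
\cN_{11}=\frac{\ker u}{v\cN},\qquad
\cN_{10}=\frac{\cN}{\ker u\oplus\ker v},\qquad
\cN_{00}=\frac{\ker v}{u\cN}.
\]
These three modules are killed by $u$ and $v$, and their formation commutes with direct sums. We use the same notation for sheaves. For a module $\cP$ killed by $u$ and $v$, we write $\cP[u]$ for $\cP\otimes\CC[u]$, with $u$ acting on the second factor and $v$ acting by zero. The modules $\cP[v]$ and $\cP[u,v]/(uv)$ are defined similarly.

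\begin{lem}\label{lem:node}
A nodal module $\cN$ degenerates to $\cN_{11}[v]\ \oplus\ \cN_{10}[u,v]/(uv)\ \oplus\ \cN_{00}[u]$.
\end{lem}

\begin{proof}
Filter $\cN$ by powers of $(u,v)$. Since $u$ is injective on $\ker v\supseteq u\cN$, we have $\ker u^e=\ker u$ for all $e\ge1$, and likewise for $v$. Also $(u,v)^e\cN=u^e\cN\oplus v^e\cN$. So the $e$th graded piece, for $e\ge1$, is
\[
u^e\cdot\frac{\cN}{\ker u\oplus u\cN}\ \oplus\ v^e\cdot\frac{\cN}{v\cN\oplus\ker v}.
\]
The first summand has submodule $u^e\cN_{00}$ with quotient $u^e\cN_{10}$. The second has submodule $v^e\cN_{11}$ with quotient $v^e\cN_{10}$. The $0$th piece has submodule $\cN_{11}\oplus\cN_{00}$ with quotient $\cN_{10}$. Thus the associated graded module has submodule $\cN_{11}[v]\oplus\cN_{00}[u]$ with quotient $\cN_{10}[u,v]/(uv)$. One more degeneration splits this extension.
\end{proof}

\subsection{The effect of a move}
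We write $\uu,\vv$ for the weights of variables $u,v$, and $\alpha\,\cN$ for $\cN$ with its grading shifted by $\alpha$. Call an equivariant coherent sheaf on $Z_s$ \defn{$d$-good} if it has no higher cohomology, and its module of sections is zero or Cohen--Macaulay of dimension $d$. An extension of $d$-good sheaves is $d$-good. We also need the following principle.
\begin{itemize}
\item[($*$)] If a variable $u$ is injective on $\cF$, and $\cF/u\cF$ is $(d-1)$-good, then $\cF$ is $d$-good and $H^0(\cF)/uH^0(\cF)=H^0(\cF/u\cF)$.
\end{itemize}
Indeed, the long exact sequence shows that $u$ is surjective on each $H^i(\cF)$ with $i>0$. These groups then vanish by the graded Nakayama lemma, and the rest follows.

\begin{prop}\label{prop:move}
For every state $s$, the sheaf $\cL_s$ is $d(s)$-good. Moreover:
\begin{enumerate}
\item If $s\to s'$ is a pinning that marks $(i,j)$, and $u=M_{ij}$, then $u$ is injective on $\cM_s$, and $\cM_s/u\cM_s\cong\uu^{1/2}\cM_{s'}$.
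\item Suppose $s$ admits a crossing at $(i,j,k)$, with outcomes $s_{11},s_{10},s_{00}$. Put $u=M_{ij}$ and $v=M_{jk}$. Then $\cM_s$ is nodal, and
\[
(\cM_s)_{11}\cong\vv^{1/2}\cM_{s_{11}},\qquad
(\cM_s)_{10}\cong\cM_{s_{10}},\qquad
(\cM_s)_{00}\cong\uu^{1/2}\cM_{s_{00}} .
\]
The last module is read as zero when the outcome $00$ is not allowed.
\item If $s$ is final, then $\cM_s$ is the polynomial ring in the $M_{ij}$ with $j-i>n$, and $h(\cM_s)=\prod_{j-i>n}\br{tz_i/z_j}^{-1}$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $|G(s)|+n-r$, and write $d=d(s)$ and $\cF=\cL_s$. Stuck states are covered by Proposition~\ref{prop:stuck}. In the final state $V_l=F_l$ for all $l$. Then $Z_s$ is the linear space with coordinates $M_{ij}$ for $j-i>n$, and $\Omega_s$ is the product of their weights. This gives (3).

\emph{Pinning.} Here $u=x_{r+1}f_{r+1}$ by \eqref{eq:factor}, and $x_{r+1}$ vanishes nowhere. So $u$ cuts out $Z_{s'}$ in $Z_s$. By Proposition~\ref{prop:ci}, $Z_s$ is Cohen--Macaulay of pure dimension $d$, and $Z_{s'}$ has dimension $d-1$. So $u$ is injective on $\cF$. Since $\Omega_s=\uu\,\Omega_{s'}$, the quotient is $\uu^{1/2}\cL_{s'}$. Now apply ($*$).

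\emph{Crossing.} Let the letters exchanged be $D_lU_m$. Then $l$ and $m$ are corners, and
\[
u=x_lf_l,\qquad v=x_mf_m .
\]
By Lemma~\ref{lem:basic}(2), the following equalities of subschemes of $Z_s$ hold:
\begin{equation}\label{eq:three}
\{f_l=f_m=0\}=Z_{s_{11}},\qquad
\{f_l=x_m=0\}=Z_{s_{10}},\qquad
\{x_l=x_m=0\}=Z_{s_{00}}.
\end{equation}
When the outcome $00$ is not allowed, the last subscheme is empty, because then $p_l=l$. Each nonempty one has dimension $d-1$.

Consider the local equation of $Z_s$ indexed by $(l,m)$. We have $v_m\equiv x_me_j$ modulo $F_{j-1}$, and $M(F_{j-1})\subseteq V_{l-1}$. So this equation is $f_lx_m$. Hence locally $\cO_{Z_s}=R/(f_lx_m)$, where $R$ is Cohen--Macaulay and $f_lx_m$ is a nonzerodivisor in $R$. It follows that $f_l$ and $x_m$ generate each other's annihilators in $\cO_{Z_s}$. The rings $R/(x_m)$ and $R/(f_l)$ are zero or Cohen--Macaulay of dimension $d$. By \eqref{eq:three}, both $x_l$ and $f_l$ are nonzerodivisors on $R/(x_m)$, and both $x_m$ and $f_m$ are nonzerodivisors on $R/(f_l)$.

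Now $f_l\cO_{Z_s}\cong R/(x_m)$, so $x_l$ and $u$ are injective on it. Therefore the kernel of $u$ on $\cF$ equals the kernel of $f_l$, and it meets $f_l\cF$ trivially. Arguing in the same way with $v$, we obtain
\[
\ker u=x_m\cF,\qquad\ker v=f_l\cF,\qquad\ker u\cap\ker v=0 .
\]
So $\cF$ is nodal, and
\[
\cF_{11}=\frac{x_m\cF}{x_mf_m\cF},\qquad
\cF_{10}=\frac{\cF}{(f_l,x_m)\cF},\qquad
\cF_{00}=\frac{f_l\cF}{f_lx_l\cF}.
\]
These are line bundles on the three schemes in \eqref{eq:three}. Their classes are $\Omega_s^{1/2}z_j/y_m$, $\Omega_s^{1/2}$ and $\Omega_s^{1/2}ty_l/z_j$ respectively. On the other hand, the definition of $\Omega$ gives
\[
\Omega_{s_{11}}=\Omega_s\,\frac{z_jz_k}{t\,y_m^2},\qquad
\Omega_{s_{10}}=\Omega_s,\qquad
\Omega_{s_{00}}=\Omega_s\,\frac{t\,y_l^2}{z_iz_j}.
\]
Comparing, we find $\cF_{11}=\vv^{1/2}\cL_{s_{11}}$, $\cF_{10}=\cL_{s_{10}}$ and $\cF_{00}=\uu^{1/2}\cL_{s_{00}}$. By induction all three are $(d-1)$-good.

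The variable $u$ is injective on $\ker v$ and on $\cF/\ker u\cong u\cF$. In both cases its cokernel has a two-step filtration with pieces $\cF_{10}$ and $\cF_{00}$, up to shifts. By ($*$), the sheaves $\ker v$ and $u\cF$ are $d$-good. Symmetrically, $\ker u$ and $v\cF$ are $d$-good. Hence $\cF$, which is an extension of $u\cF$ by $\ker u$, is $d$-good.

None of these sheaves has higher cohomology. So taking sections commutes with forming the kernels and images of $u$ and $v$, and with the three quotients. This proves (2).
\end{proof}

\subsection{Direct summands}
Write $\cM_\delta$ for the module of the initial state with labels $\delta$. It is zero or Cohen--Macaulay of dimension $n^2$.

Let $\cN$ be a graded direct summand of $\cM_\delta$, and let $H$ be a history starting from this state. Follow $\cN$ along $H$. At a pinning, replace it by $\cN/u\cN$. At a crossing, replace it by $\cN_{11}$, $\cN_{10}$ or $\cN_{00}$, according to the outcome. These operations commute with direct sums. So, by Proposition~\ref{prop:move}, at each state $s$ of $H$ we have a direct summand of $\cM_s$, up to shift.

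The module of the final state is indecomposable, so we end either with zero or with all of it. In the second case we say that $H$ \defn{belongs} to $\cN$. In any decomposition of $\cM_\delta$ as a direct sum, $H$ belongs to exactly one summand.

\begin{prop}\label{prop:summand}
A graded direct summand $\cN$ of $\cM_\delta$ degenerates to $\bigoplus_H S/I_H$, with shifts, and
\[
\Theta(\cN)=\sum_H\wt(H).
\]
Both sums run over the histories that belong to $\cN$.
\end{prop}

\begin{proof}
At a pinning, the filtration by powers of $u$ degenerates the current module $\cP$ to $(\cP/u\cP)\otimes\CC[u]$. At a crossing, apply Lemma~\ref{lem:node}. Continue with each of the resulting pieces. By Lemma~\ref{lem:weight} the later moves involve other variables, so the tensor factors already split off are unaffected. A sequence of moves that ends in a stuck state contributes zero.

Consider the summand produced by a history $H$. The variables with $j-i>n$ are free, and so are those marked by pinnings. The unmarked variables with $j-i\le n$ act by zero. A crossing contributes the tensor factor $\CC[u,v]/(u)$, $\CC[u,v]/(uv)$ or $\CC[u,v]/(v)$, for the outcome $11$, $10$ or $00$ respectively. So this summand is $S/I_H$, and the generators of $I_H$ involve disjoint variables.

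We compute its Hilbert series using the shifts in Proposition~\ref{prop:move}. A pinning contributes $\uu^{1/2}/(1-\uu)=1/\br\uu$. The outcomes $11$, $10$, $00$ contribute respectively
\[
\frac{\br\uu}{\br\uu\br\vv},\qquad
\frac{1-\uu\vv}{(1-\uu)(1-\vv)}=\frac{\br{\uu\vv}}{\br\uu\br\vv},\qquad
\frac{\br\vv}{\br\uu\br\vv}.
\]
The final state contributes $\prod_{j-i>n}\br{tz_i/z_j}^{-1}$. So the contribution of $H$ to $K(\cN)$ is obtained from $\wt(H)$ by replacing each $a_{ij}$ with $\br{tz_i/z_j}$ and each $b_{ik}$ with $\br{t^2z_i/z_k}$. By \eqref{eq:ab} and Lemma~\ref{lem:weight}, its contribution to $\Theta(\cN)$ is $\wt(H)$.
\end{proof}

\section{Splitting along the orbital varieties}\label{sec:split}

\subsection{The support}
For a link pattern $\pi$, define $\delta(\pi)\in\{0,1\}^n$ by setting $\delta(\pi)_l=1$ if and only if $2l$ is an opening of $\pi$. The support of $\cM_\delta$ has pure dimension $n^2$ and lies in $\{M^2=0\}$, so it is a union of orbital varieties.

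\begin{lem}\label{lem:support}
If $X_\pi$ lies in the support of $\cM_\delta$, then $\delta=\delta(\pi)$.
\end{lem}

\begin{proof}
There is a point $(V_\bullet,M)$ of the corresponding scheme $Z_s$ with $M=\pi_<$. Recall that $p_l=2l-1+\delta_l$ and $\kappa(j)=\#\{l:p_l<j\}$.

Let $(i,j)$ be an arc of $\pi$. The interval $[i,j]$ contains $e=(j-i+1)/2$ arcs, so the image of $M(F_j)$ in $\CC^N/F_{i-1}$ has dimension $e$. Since $M(F_j)\subseteq V_{\kappa(j)}$ and $V_{\kappa(i)}\subseteq F_{i-1}$, we get
\[
e\le\kappa(j)-\kappa(i)=\#\{l:i\le p_l\le j-1\}.
\]
The interval $[i,j-1]$ contains $e-1$ of the pairs $\{2l-1,2l\}$, and meets one more in a single element. That element must therefore be $p_l$. If $j=2l$ is even, the element is $2l-1$, and so $\delta_l=0$. If $i=2l$ is even, the element is $2l$, and so $\delta_l=1$. Every even vertex is an end of some arc, which proves the lemma.
\end{proof}

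\begin{lem}\label{lem:codim}
If $\pi\ne\pi'$ and $\delta(\pi)=\delta(\pi')$, then $\dim(X_\pi\cap X_{\pi'})\le n^2-2$.
\end{lem}

\begin{proof}
Otherwise the intersection contains an orbit $O_\sigma$ of dimension $n^2-1$. By (M2) there are two possibilities. Either $\sigma$ has $n-1$ arcs, no crossing, and no unpaired vertex beneath an arc; or $\sigma$ has $n$ arcs and exactly one crossing.

Call an interval closed for a matching if all its vertices are paired among themselves. By semicontinuity of the ranks of diagonal blocks, an interval that is closed for $\sigma$ is closed for $\pi$ and for $\pi'$. If $(i,j)$ is an uncrossed arc of $\sigma$, then both $[i,j]$ and $[i+1,j-1]$ are closed for $\sigma$. So $(i,j)$ is an arc of $\pi$ and of $\pi'$.

In the first case this forces $\pi=\pi'$. In the second case, let the crossing arcs be $(i,k)$ and $(j,l)$, with $i<j<k<l$. Then one of $\pi,\pi'$ has the arcs $(i,j),(k,l)$, and the other has the arcs $(i,l),(j,k)$. Since $(j,k)$ is an arc of a link pattern, one of $j,k$ is even. That vertex is an opening in one pattern and a closing in the other. So $\delta(\pi)\ne\delta(\pi')$, a contradiction.
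\end{proof}

The next step is the argument of Hartshorne's connectedness theorem \cite{Har}.

\begin{prop}\label{prop:split}
There is a graded decomposition $\cM_\delta=\bigoplus_{\delta(\pi)=\delta}\cM_\pi$, in which each $\cM_\pi$ is zero or Cohen--Macaulay with support $X_\pi$.
\end{prop}

\begin{proof}
Let $J$ be the union of the pairwise intersections of the components of the support of $\cM_\delta$. By Lemmas \ref{lem:support} and \ref{lem:codim}, $J$ has codimension at least two in that support. Since $\cM_\delta$ is Cohen--Macaulay, its local cohomology groups $H^0_J$ and $H^1_J$ vanish. So $\cM_\delta$ equals its module of sections over $\nn\setminus J$. On that open set the support is a disjoint union of the $T$-stable closed subsets $X_\pi\setminus J$, which gives the decomposition.
\end{proof}

\subsection{Normalization}\label{ssec:norm}

\begin{prop}\label{prop:norm}
If $\delta=\delta(\pi)$, then $\Theta(\cM_\delta)$ takes the value $\tau^{|\pi|}$ at $\zeta^\pi$.
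\end{prop}

\begin{proof}
The line bundle of the initial state $s$ has no higher cohomology. So $h(\cM_\delta)$ is computed by the Koszul resolution and the fixed point formula on $E_s$:
\begin{equation}\label{eq:loc}
h(\cM_\delta)=\sum_\phi\frac{\displaystyle\prod_{l<m}\br{ty_l/y_m}}
{\displaystyle\prod_{l=1}^n\ \Bigl(\prod_{\substack{j\le p_l\\ j\ne\phi(1),\ldots,\phi(l)}}\br{z_j/y_l}\ \prod_{j>p_l}\br{ty_l/z_j}\Bigr)}\ \Bigg|_{y_l=z_{\phi(l)}}.
\end{equation}
The sum is over injections $\phi$ with $\phi(l)\le p_l$. The factor $\Omega_s^{1/2}$ has been used to turn each $1-\alpha$ into $\br\alpha$.

Choose an arc $(i,i+1)$ of $\pi$, and let $2l$ be its even end. Then $p_l=i$. Also $p_m<i$ for $m<l$, and $p_m>i$ for $m>l$. Let $\pi'$ be $\pi$ with this arc removed, in the remaining variables. The sequence $p$ for $\delta'=\delta(\pi')$ is obtained by deleting $p_l$ and lowering the later entries by two.

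Multiply \eqref{eq:loc} by $\br{tz_i/z_{i+1}}$, and set $z_{i+1}=tz_i$. Only terms with $\phi(l)=i$ had a pole there, so only these remain. Among them, those with $\phi(m)=i+1$ for some $m>l$ have a vanishing numerator. The others correspond to the terms of \eqref{eq:loc} for $\delta'$, and they simplify as follows.
\begin{itemize}
\item For $m>l$, the numerator factor $\br{ty_l/y_m}=\br{z_{i+1}/y_m}$ cancels against the denominator.
\item For $m<l$, the numerator factor $\br{ty_m/y_l}=\br{ty_m/z_i}$ cancels against the denominator.
\item For $m<l$, the denominator factor $\br{ty_m/z_{i+1}}=\br{z_{\phi(m)}/z_i}$ supplies the missing factor $j=\phi(m)$ in the product $\prod_{j<i}\br{z_j/y_l}$.
\end{itemize}
The result is $h(\cM_{\delta'})$ divided by $\prod_{j<i}\br{z_j/z_i}\prod_{j>i+1}\br{tz_i/z_j}$. Since $\br{z_j/z_i}=\br{tz_j/z_{i+1}}$ here, we obtain
\[
K(\cM_\delta)\big|_{z_{i+1}=tz_i}=K(\cM_{\delta'})\ \prod_{j<i}\br{tz_j/z_i}\prod_{j>i+1}\br{tz_{i+1}/z_j}.
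\]
Evaluate at $\zeta^\pi$, where $z_i=t^{-1/2}$ and $z_{i+1}=t^{1/2}$. Each closing to the left of $i$, and each opening to the right of $i+1$, contributes $\br{t^2}=\tau\br t$. There are $|\pi|-|\pi'|$ of these. Each of the other factors, out of $2n-2$ in all, is $\br t$. By induction on $n$, the value of $K(\cM_\delta)$ is $\br t^{n(n-1)}\tau^{|\pi|}$. Finally, $z_1\cdots z_N=1$ at $\zeta^\pi$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We now prove Theorems \ref{thm:formula} and \ref{thm:geom}. By Proposition~\ref{prop:split}, every history belongs to exactly one of the modules $\cM_\pi$.

\subsection{The wheel condition and the conjecture}
By Proposition~\ref{prop:summand},
\begin{equation}\label{eq:sum}
\Theta(\cM_\pi)=\sum_{H\text{ belonging to }\cM_\pi}\wt(H).
\end{equation}
In particular $\Theta(\cM_\pi)$ is a polynomial of degree at most $n(n-1)$.

Let $i<j<k$. An element of $T$ with $z_j=tz_i$ and $z_k=t^2z_i$ fixes the matrix with ones in positions $(i,j)$ and $(j,k)$ and zeros elsewhere. This matrix has nonzero square, so it lies outside $X_\pi$. By Lemma~\ref{lem:fixed}, $\Theta(\cM_\pi)$ satisfies the wheel condition.

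Let $\pi'\ne\pi$. The element $(\zeta^{\pi'},t)$ of $T$ fixes $\pi'_<$. This point lies outside $X_\pi$, because $O_\pi$ and $O_{\pi'}$ have the same dimension. So $\Theta(\cM_\pi)$ vanishes at $\zeta^{\pi'}$.

Consequently all summands of $\cM_{\delta(\pi)}$ other than $\cM_\pi$ contribute zero at $\zeta^\pi$. Proposition~\ref{prop:norm} then shows that $\Theta(\cM_\pi)$ takes the value $\tau^{|\pi|}$ there. Theorem~\ref{thm:wheel} now gives
\[
\Theta(\cM_\pi)=\Psi_\pi .
\]
In particular $\cM_\pi\ne0$, and Theorem~\ref{thm:geom}(1) holds.

At $z_1=\cdots=z_N=1$ and $\tau=1$, every weight equals $1$. So, by Theorem~\ref{thm:RS}, the sum \eqref{eq:sum} has exactly $|\FPL_\pi|$ terms. Together with Lemma~\ref{lem:weight}, this proves the conjecture.

\subsection{The link pattern of a history}
To finish the proofs of Theorems \ref{thm:formula} and \ref{thm:geom}, it remains to show that a history $H$ belonging to $\cM_\pi$ has $\pi(H)=\pi$.

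Follow $\cM_\pi$ along $H$. At each state $s$ we obtain a nonzero direct summand of $\cM_s$. The support of $\cM_s$ is $B$-stable and has pure dimension $d(s)$. By (M1), the support of the summand is therefore a union of orbit closures of dimension $d(s)$.

Consider one move $s\to s'$ of $H$, with pivot $(i,j)$, and let $\cN$ and $\cN'$ be the summands before and after it. Up to shift, $\cN'$ is a subquotient of a submodule $\cP\subseteq\cN$ on which $M_{ij}$ is injective. For a pinning take $\cP=\cN$. For the outcome $11$ take $\cP=\ker u$. For the other two outcomes take $\cP=\ker v$, noting that $\cN_{10}\cong u\cN/u\ker v$.

The associated primes of $\cP$ are among those of $\cN$, and they do not contain $M_{ij}$. Hence every component $\overline{O_{\sigma'}}$ of the support of $\cN'$ lies in a component $\overline{O_\sigma}$ of the support of $\cN$ on which $M_{ij}$ is not identically zero.

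The pivot is $(p_l,q_l)$ for a corner $l$, so it is the only element of $A(s)$ inside the interval $[i,j]$. On $O_\sigma$ the diagonal block indexed by $[i,j]$ therefore has rank one, and $(i,j)$ is an arc of $\sigma$. It is not an arc of $\sigma'$, since $(i,j)\notin A(s')$.

By (M3), $\sigma'$ is obtained from $\sigma$ either by deleting the arc $(i,j)$, or by exchanging one of $i,j$ with a third vertex. In both cases $\sigma=e_{ij}\sigma'$.

The support in the final state is the linear space with coordinates $M_{ij}$ for $j-i>n$. It contains $O_{\sigma_\infty}$, and both have dimension $\binom n2$ by (M2). Going backwards through $H$, we conclude that $\overline{O_{\pi(H)}}$ is a component of the support of $\cM_\pi$. Therefore $\pi(H)=\pi$. \qed

\end{document}
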